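\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\de}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\iin}{\iint_{\Delta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Teichm\"uller classes with no extremal of constant modulus:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Yao showed that a point of the universal Teichm\"uller space can have
infinitely many extremal Beltrami coefficients, none of them of constant
modulus. We prove this from Runge's theorem and one completion of the
square in a Dirichlet integral. Neither the Reich--Strebel inequality nor
any result on unique extremality is used. The same example gives the
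infinitesimal version of the theorem, and a small variation controls the
measure of the extremal sets.
\end{abstract}

\section{Introduction}

Let $\de$ be the unit disk and $M(\de)$ the open unit ball of
$L^\infty(\de)$. For a Beltrami coefficient $\mu\in M(\de)$, let $f^\mu$ be
the quasiconformal self-mapping of $\de$ that solves
$f_{\bar z}=\mu f_z$ and fixes $1,i,-1$. Write $\mu\sim\nu$ when
$f^\mu=f^\nu$ on $\partial\de$. The equivalence classes $[\mu]_T$ are the
points of the universal Teichm\"uller space $T(\de)$.

For $\mu,\nu\in L^\infty(\de)$, write $\mu\approx\nu$ when
$\iin\mu\varphi=\iin\nu\varphi$ for every integrable holomorphic function
$\varphi$ on $\de$. The classes $[\mu]_B$ of this relation form the tangent
space $B(\de)$ of $T(\de)$ at the base point.

In either setting, an element of a class is \emph{extremal} if it minimizes
the $L^\infty$ norm in the class, and \emph{uniquely extremal} if it is the
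only minimizer. It has \emph{constant modulus} if its absolute value is
almost everywhere equal to a constant. The Teichm\"uller coefficients
$k\ov\varphi/|\varphi|$, with $\varphi\not\equiv0$ meromorphic, are the
classical examples.

Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM} discovered that a
uniquely extremal coefficient need not have constant modulus; see also
Reich \cite{Re98}. One could still hope that a class with many extremals
would contain one of constant modulus. Yao \cite{Yao} refuted this.

\begin{thm}[Yao]\label{T1}
Some point of $T(\de)$ contains infinitely many extremal Beltrami
coefficients, none of which has constant modulus.
\end{thm}

He proved the infinitesimal statement as well.

\begin{thm}[Yao]\label{T2}
Some point of $B(\de)$ contains infinitely many extremal Beltrami
coefficients, none of which has constant modulus.
\end{thm}

\begin{cor}
Each of $T(\de)$ and $B(\de)$ has a point with infinitely many extremals
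and no extremal Teichm\"uller coefficient.
\end{cor}

The proofs in \cite{Yao} combine an extension of Reich's Construction
Theorem \cite{Re98} with three results from \cite{BLMM}: the Delta
Inequalities, the counterexample mentioned above, and the equivalence of
unique extremality in $T(\de)$ and in $B(\de)$. The nonlinear Delta
Inequality rests in turn on the Reich--Strebel main inequality. The purpose
of this note is to give a proof that needs none of these.

The idea is as follows. Take a polynomial $P$ that is nearly $0$ on one
side of a thin strip and nearly $i$ on the other, and put
$\mu=k\ov{P'}/P'$ in the strip. An energy estimate shows that no competitor
of $f^\mu$ can then carry much area across the strip. We do this for a
sequence of ever thinner strips, dense outside a disk $D$, and set $\mu=0$
elsewhere. All extremals then agree outside $D$, where $|\mu|$ takes both
values $0$ and $k$, while there is room to vary inside $D$.

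Several ingredients have precedents. Building $\mu$ by successive polynomial
approximations comes from \cite{BLMM,Re98}, and combining a rigid region
with a free one is the plan of \cite{Yao}. Lemma~\ref{L1} is an elementary
substitute for the Delta Inequality, restricted to the quadratic
differentials $(P')^2$. Comparing Dirichlet integrals to bound a dilatation
is a classical device (see \cite{BA}), as is the use of Jacobian integrals
that depend only on boundary values (see \cite{AIM}). The main departure
concerns Reich's condition \cite{Re81,BLMM}, which asks for quadratic
differentials that stay away from zero at almost every point where
uniqueness is to be proved. Our $(P_n')^2$ tend to zero almost everywhere,
and uniqueness comes from the jumps of the $P_n$. As a result the
polynomials do not have to match one another in any way.

Section~\ref{S2} contains the energy inequalities and Section~\ref{S3} the
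construction. The theorems are deduced in Section~\ref{S4}, and
Section~\ref{S5} treats extremal sets. For Theorem~\ref{T1} alone, one may
skip Lemma~\ref{L2} and part (2) of Lemma~\ref{L4}.

\section{Energy inequalities}\label{S2}

Fix $0<k<1$ and let $K=(1+k)/(1-k)$. Integrals are taken with respect to
area, $|E|$ is the area of $E$, and $\|\cdot\|_p$ is the norm of
$L^p(\de)$. We use two standard facts. First, a quasiconformal self-mapping
of $\de$ extends to a homeomorphism of $\ov\de$, belongs to $W^{1,2}(\de)$,
has a quasiconformal inverse, and obeys the chain rule and the change of
variables formula \cite{AIM}. Second, a function
$W\in W^{1,2}(\de)\cap C(\ov\de)$ that vanishes on $\partial\de$ lies in
$W^{1,2}_0(\de)$ and satisfies Poincar\'e's inequality
$\|W\|_2\le C\|\nabla W\|_2$, with an absolute constant $C$.

For $\mu\in M(\de)$ and a polynomial $P$, put
\[
 e_\mu(P)=\iint_E|P'|^2,\qquad\text{where }
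 E=\{z\in\de:\ \mu(z)P'(z)\ne k\ov{P'(z)}\}.
\]

\begin{lem}\label{L1}
Let $\mu\sim\nu$ and $\|\mu\|_\infty,\|\nu\|_\infty\le k$. Let $F$ and $G$
be the inverses of $f^\mu$ and $f^\nu$. Then, for every polynomial $P$,
\[
 \|\im(P\circ F)-\im(P\circ G)\|_2^2\le 4C^2K^3\,e_\mu(P).
\]
\end{lem}

\begin{proof}
Write $P\circ F=U+iV_0$, $V_1=\im(P\circ G)$ and $I=\iin|P'|^2$. With
$f=f^\mu$ and $J_f=|f_z|^2(1-|\mu|^2)$, the chain rule gives
$2U_{\bar w}\circ f=f_z(\ov{P'}-\mu P')/J_f$. Hence
\[
 \|\nabla U\|_2^2=\iin\frac{|\ov{P'}-\mu P'|^2}{1-|\mu|^2}.
\]
The integrand is at most $K|P'|^2$, and it equals $|P'|^2/K$ outside $E$.
The same formula applies to $V_0$ and $V_1$, with $-iP$ in place of $P$
and, for $V_1$, with $\nu$ in place of $\mu$. Thus
\begin{equation}\label{E1}
 \|\nabla U\|_2^2\le I/K+Ke_\mu(P),\qquad
 \|\nabla V_j\|_2^2\le KI\quad(j=0,1).
\end{equation}

Let $\nabla^\perp U=(-U_y,U_x)$. We claim that
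\begin{equation}\label{E2}
 \iin\nabla^\perp U\cdot\nabla V_j=I\qquad(j=0,1).
\end{equation}
For $j=0$ the integrand is the Jacobian of $P\circ F$, so this is a change
of variables. Integration by parts gives
$\iin\nabla^\perp U\cdot\nabla W=0$ for $W\in C_c^\infty(\de)$, and hence
for $W\in W^{1,2}_0(\de)$. Since $F=G$ on $\partial\de$, we may take
$W=V_0-V_1$. This gives the case $j=1$.

By \eqref{E1} and \eqref{E2}, for $j=0,1$,
\[
 \|\nabla V_j-K\nabla^\perp U\|_2^2
 \le KI-2KI+K^2\bigl(I/K+Ke_\mu(P)\bigr)=K^3e_\mu(P).
\]
So $\|\nabla(V_0-V_1)\|_2^2\le4K^3e_\mu(P)$, and Poincar\'e's inequality
finishes the proof.
\end{proof}

In the infinitesimal setting we use the Cauchy transform of a function
$\eta\in L^\infty(\de)$,
\[
 \mathcal C\eta(z)=\frac1\pi\iin\frac{\eta(\zeta)}{z-\zeta}\,dA(\zeta).
\]
It is continuous, and $\bar\partial\,\mathcal C\eta=\eta$ in $\de$ in the
sense of distributions \cite{AIM}.

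\begin{lem}\label{L2}
Let $\mu\approx\nu$ and $\|\mu\|_\infty,\|\nu\|_\infty\le k$, and put
$\eta=\mu-\nu$. Then, for every polynomial $P$,
\[
 \|P'\,\mathcal C\eta\|_1^2\le128\pi k^2\,e_\mu(P).
\]
\end{lem}

\begin{proof}
Outside $E$,
\[
 |\eta P'|^2=|k\ov{P'}-\nu P'|^2
 \le2k^2|P'|^2-2k\re(\nu P'^2)=2k\re(\eta P'^2).
\]
On $E$ we have $|\eta P'|^2-2k\re(\eta P'^2)\le8k^2|P'|^2$, because
$|\eta|\le2k$. Since $\iin\eta P'^2=0$, integration gives
$\|\eta P'\|_2^2\le8k^2e_\mu(P)$. (This is a case of the Infinitesimal
Delta Inequality of \cite{BLMM}.)

The quotient $(P'(z)-P'(\zeta))/(z-\zeta)$ is a polynomial in $\zeta$, so
$\eta$ annihilates it. Therefore $P'\,\mathcal C\eta=\mathcal C(\eta P')$.
As $\iin|z-\zeta|^{-1}dA(z)\le4\pi$ for $\zeta\in\de$, we obtain
$\|P'\,\mathcal C\eta\|_1\le4\|\eta P'\|_1\le4\sqrt\pi\,\|\eta P'\|_2$.
\end{proof}

\section{The construction and its rigidity}\label{S3}

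Fix $0\le r<1$, $\epsilon>0$ and $\mu_0\in M(\de)$ with
$\|\mu_0\|_\infty\le k$, and let $D=\{|z|\le r\}$. The main theorems need
only $r=1/2$, $\epsilon=1$ and $\mu_0=0$.

Let $\mathcal L$ be the countable family of functions
\[
 \ell(z)=\re(e^{-i\theta}z)-t,\qquad
 \theta\in\mathbb Q,\quad t\in\mathbb Q\cap(r,1).
\]
Each line $\{\ell=0\}$ meets $\de$ and misses $D$. List $\mathcal L$ as
$\ell_1,\ell_2,\dots$, with every member repeated infinitely often. Let
$\sigma_n$ be the step function equal to $i$ where $\ell_n>0$ and to $0$
where $\ell_n<0$.

\begin{lem}\label{L3}
There are strips $S_n=\{z\in\de:|\ell_n(z)|<d_n\}$ with $0<d_n<1/n$,
polynomials $P_n$, and a coefficient $\mu\in M(\de)$ such that:
\begin{enumerate}
\item[\rm(a)] $S=\bigcup_nS_n$ misses $D$, and $0<|S|<\epsilon$;
\item[\rm(b)] $|\mu|=k$ almost everywhere on $S$, and $\mu=\mu_0$ outside $S$;
\item[\rm(c)] $|P_n-\sigma_n|<1/n$ and $|P_n'|<1/n$ on $\de\setminus S_n$;
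\item[\rm(d)] $e_\mu(P_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $P_1,\dots,P_{n-1}$, take $d_n<1/n$ so small that $S_n$ misses $D$
and
\begin{equation}\label{E3}
 |S_n|<2^{-n}\epsilon,\qquad
 \iint_{S_n}|P_j'|^2<2^{-n}\quad\text{for all }j<n.
\end{equation}
Runge's theorem \cite[Theorem 13.9]{Ru} says that a function holomorphic on
an open set with connected complement in the sphere is a locally uniform
limit of polynomials there. The derivatives then converge as well. Applying
this to $\sigma_n$ on $\{\ell_n\ne0\}$, we get a polynomial $P_n$ that
satisfies the inequalities in (c) on the compact set
$\ov\de\cap\{|\ell_n|\ge d_n\}$. Adding a small multiple of $z$ if
necessary, we may assume that $P_n$ is not constant. This completes the
induction and gives (a) and (c).

Since $\sum|S_n|<\infty$, almost every point of $S$ lies in a \emph{last}
strip. Define
\[
 \mu=k\,\ov{P_n'}/P_n'\ \text{ on }S_n\setminus\bigcup_{m>n}S_m,
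 \qquad \mu=\mu_0\ \text{ on }\de\setminus S.
\]
This determines $\mu$ almost everywhere, and (b) holds. Up to a null set,
the equation $\mu P_n'=k\ov{P_n'}$ can fail only outside $S_n$ or in a
later strip. By (c) and \eqref{E3},
\[
 e_\mu(P_n)\le\iint_{\de\setminus S_n}|P_n'|^2
 +\sum_{m>n}\iint_{S_m}|P_n'|^2\le\frac{\pi}{n^2}+2^{-n}.\qedhere
\]
\end{proof}

\begin{lem}\label{L4}
Let $\mu$ be given by Lemma~\ref{L3}, and let $\|\nu\|_\infty\le k$.
Suppose that either {\rm(1)} $\nu\sim\mu$, or {\rm(2)} $\nu\approx\mu$.
Then $\nu=\mu$ almost everywhere on $\de\setminus D$.
\end{lem}

\begin{proof}
(1) Let $F$ and $G$ be the inverses of $f^\mu$ and $f^\nu$. It is enough to
show that $f^\nu=f^\mu$ on the open set $\de\setminus D$. If this fails,
there is a $w\in\de$ for which $F(w)$ and $G(w)$ are distinct and not both
in $D$. Call these points $a$ and $b$, with $|a|\ge|b|$. For
$\theta=\arg a$ we have
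\[
 \re(e^{-i\theta}a)=|a|>\max\{r,\ \re(e^{-i\theta}b)\}.
\]
Choosing a rational $t$ between the two sides and perturbing $\theta$, we
find $\ell\in\mathcal L$ with $\ell(b)<0<\ell(a)$. By continuity, on a
small disk about $w$ the functions $\ell\circ F$ and $\ell\circ G$ have
opposite signs and are bounded away from $0$. For all large $n$ with
$\ell_n=\ell$, property (c) gives
\[
 |\im(P_n\circ F)-\im(P_n\circ G)|\ge1-2/n
\]
on that disk. But the left side tends to $0$ in $L^2(\de)$, by
Lemma~\ref{L1} and (d). This is a contradiction.

(2) Let $\xi=\mathcal C(\mu-\nu)$. Since $\bar\partial\xi=\mu-\nu$, it is
enough to show that $\xi=0$ on $\de\setminus D$. Suppose not. The points
$te^{i\theta}$ of our lines are dense in $\de\setminus D$. Hence
$|\xi|\ge c>0$ on some closed square $Q\subset\de$ that is centered on a
line $\{\ell=0\}$, $\ell\in\mathcal L$, and has two sides parallel to it.
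Let $q$ be its side length. For all large $n$ with $\ell_n=\ell$, property
(c) shows that $P_n$ changes by at least $1-2/n$ along each segment
crossing $Q$ perpendicularly to the line. By Fubini's theorem,
\[
 \|P_n'\xi\|_1\ge c\iint_Q|P_n'|\ge cq(1-2/n).
\]
This contradicts Lemma~\ref{L2} and (d).
\end{proof}

\section{Proof of the main results}\label{S4}

Take $r=1/2$, $\epsilon=1$ and $\mu_0=0$ in Lemma~\ref{L3}. Both $S$ and
$\de\setminus(D\cup S)$ have positive area, since
$|\de\setminus D|=3\pi/4>1$. For $0\le\tau\le k$, put
\[
 \mu_\tau(z)=
 \begin{cases}\tau z/\bar z,&z\in D,\\ \mu(z),&z\in\de\setminus D.\end{cases}
\]
These coefficients are distinct and have norm $k$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L4}, every $\nu\in[\mu]_T$ with $\|\nu\|_\infty\le k$
satisfies $|\nu|=k$ almost everywhere on $S$ and $\nu=0$ almost everywhere
on $\de\setminus(D\cup S)$. So the least norm in the class is $k$, and no
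extremal has constant modulus.

It remains to check that $\mu_\tau\sim\mu$. Let $h(z)=z|z/r|^{s-1}$ on $D$,
where $s=(1+\tau)/(1-\tau)$, and let $h(z)=z$ outside $D$. This radial
stretch maps $D$ onto itself and has Beltrami coefficient $\tau z/\bar z$
there. Since $f^\mu$ is conformal in the interior of $D$, the mapping
$f^\mu\circ h$ has coefficient $\mu_\tau$. It has the same boundary values
as $f^\mu$. Thus every $\mu_\tau$ is an extremal in $[\mu]_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first paragraph of the preceding proof applies unchanged to $[\mu]_B$.
Integration in polar coordinates gives $\iint_D(z/\bar z)\varphi=0$ for
every $\varphi$ holomorphic in $\de$. Hence $\mu_\tau\approx\mu$, and every
$\mu_\tau$ is an extremal in $[\mu]_B$.
\end{proof}

\section{Extremal sets and unique extremality}\label{S5}

The \emph{extremal set} of an extremal $\nu$ is
$X[\nu]=\{z\in\de:|\nu(z)|=\|\nu\|_\infty\}$. Other choices of $r$,
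$\epsilon$ and $\mu_0$ recover a further result of \cite{Yao}.

\begin{cor}
Let $0\le\alpha<\beta\le\pi$. There is a $\mu$ such that each of $[\mu]_T$
and $[\mu]_B$ has infinitely many extremals, and all these extremals $\nu$
satisfy $\alpha\le|X[\nu]|\le\beta$.
\end{cor}

\begin{proof}
Choose $r,\epsilon>0$ with $|D|+\epsilon<\beta-\alpha$, and a set
$A\subset\de\setminus D$ of area $\alpha$. Let $\mu_0$ be $k$ on $A$ and
$0$ elsewhere. By Lemma~\ref{L4}, every extremal $\nu$ has norm $k$ and
satisfies $A\subset X[\nu]\subset A\cup S\cup D$, up to null sets. As in
Section~\ref{S4}, all the $\mu_\tau$ are extremals in both classes.
\end{proof}

Finally, if $r=0$, then $D$ is a single point and Lemma~\ref{L4} is a
uniqueness statement.

\begin{cor}
Let $\|\mu_0\|_\infty\le k$. After a change on a set of arbitrarily small
area, $\mu_0$ becomes a coefficient of norm $k$ that is uniquely extremal
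both in $T(\de)$ and in $B(\de)$.
\end{cor}

For $\mu_0=0$ this gives a uniquely extremal coefficient of nonconstant
modulus. The existence result of \cite{BLMM}, which is an input to the
proof in \cite{Yao}, is thus a by-product here.

\end{document}
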